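\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title[Hole probability and entropic repulsion]{Hole probability and entropic repulsion of Gaussian Taylor series with decaying coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the leading term, as $r\uparrow1$, of the log-probability that a Gaussian Taylor series in the unit disk has no zeros in $\{|z|<r\}$. The result covers every unbounded series whose coefficients decrease to zero. For the hyperbolic Gaussian analytic function of intensity $0<L<1$ the leading term is $-\frac{1-L}{2^L}(1-r)^{-L}\log\frac1{1-r}$, which closes a gap left open by Buckley, Nishry, Peled and Sodin. We also describe the transitional regimes at $L=0$ and just below $L=1$, the function conditioned on a hole, and the lower tail of the number of zeros. Finally, we show that the image of $\{|z|<r\}$ is asymptotically a full round disk.
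\end{abstract}
\maketitle

\section{Introduction}

Let
\[ F(z)=\sum_{n\ge0}\zeta_na_nz^n \]
be a \emph{Gaussian Taylor series} in the unit disk $\D$. Here the $\zeta_n$ are independent with density $\pi^{-1}e^{-|z|^2}$, and the $a_n$ are positive numbers with $a_0=1$ and $\limsup a_n^{1/n}=1$. On the circle of radius $r$ the function $F$ is a stationary Gaussian process, with spectral mass $a_n^2r^{2n}$ at frequency $n$. We write $n_F(r)$ for the number of zeros in $r\D$, and set
\[ \sigma^2=\E|F(r)|^2=\sum_{n\ge0}a_n^2r^{2n},\qquad \nu=\E\, n_F(r)=\sigma^{-2}\sum_{n\ge0}na_n^2r^{2n}. \]
See \cite{hkpv} for the last identity and for background.

The \emph{hole event} $\{n_F(r)=0\}$ is the basic rare event for the zero set, and its cost
\[ \theta(r):=-\log\P[n_F(r)=0] \]
measures the rigidity of the zeros. For entire functions this cost is well understood. Following work of Sodin and Tsirelson \cite{st}, Nishry \cite{nis} proved for arbitrary coefficients that $\theta(r)\sim\sum_n\log_+(a_n^2r^{2n})$ outside a small set of radii. In that setting a hole is made by suppressing all the large terms of the series.

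In the disk the main examples are the \emph{hyperbolic Gaussian analytic functions}, given by
\begin{equation}\label{e:hyp}
a_n^2=\frac{L(L+1)\cdots(L+n-1)}{n!},\qquad L>0,
\end{equation}
whose zeros are invariant in law under the automorphisms of $\D$. Put $T=1/(1-r)$. For $L=1$ the zeros are determinantal, and Peres and Vir\'ag \cite{pv} showed that $\theta(r)\sim\frac{\pi^2}{12}T$. Buckley, Nishry, Peled and Sodin \cite{bnps} proved that $\theta(r)\sim\frac14(L-1)^2\,T\log^2T$ for $L>1$. For $0<L<1$, where there are no large terms to suppress, they obtained
\begin{equation}\label{e:gap}
\frac{1-L-o(1)}{2^{L+1}}\,T^L\log T\le\theta(r)\le\frac{1-L+o(1)}{2^{L}}\,T^L\log T .
\end{equation}
They left the gap in \eqref{e:gap} as an open problem. They also asked what happens near the transition points $L=0$ and $L=1$ and, ultimately, for arbitrary coefficients \cite[Section 1.3]{bnps}. To our knowledge \eqref{e:gap} has not been improved since.

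In this paper we prove that the right-hand side of \eqref{e:gap} is sharp. This is one instance of a formula for $\theta(r)$ which holds for every unbounded series with coefficients decreasing to zero, with no assumption of power-law behaviour.

\smallskip
The guiding idea is taken from the work of Feldheim, Feldheim and Muirhead \cite{ffm} on the probability that a stationary Gaussian field with a spectral singularity stays positive, which extends a theorem of Bolthausen, Deuschel and Zeitouni \cite{bdz}. They split the spectrum, show that the high frequencies force the low-frequency component up to a definite level, and use a capacity to compute the cost of reaching that level. We show that a hole has the same effect on $|F|$. Their implementation relies on the convexity of the event, which a hole lacks. We use instead Talagrand's transport inequality \cite{tal}, applied to a conditioned measure as in Marton's approach to concentration \cite{mar}.

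\smallskip
\textbf{Notation.} Limits are taken as $r\uparrow1$, and the dependence on $r$ is often suppressed. We write $\T$ for the unit circle and $B(R)=\{|w|\le R\}$. Zeros are counted with multiplicity. The positive constants $c,C$ may change between occurrences and never depend on $r$.

\subsection{Hole probability and entropic repulsion}
We work under two conditions:
\begin{flalign}
\text{(Decay)} && a_n\le 1\ \text{ for all } n,\quad\text{and}\quad a_n\to0, && \label{e:decay}\\
\text{(Weak monotonicity)} && \exists\, C_0\ge1:\quad a_n\le C_0a_m\ \text{ whenever }1\le m\le n\le 2m. && \label{e:wm}
\end{flalign}
Both hold if $a_n$ decreases to zero, and \eqref{e:wm} holds for every regularly varying sequence.

For $k>0$, call a non-negative sequence $(x_n)_{n\ge1}$ \emph{$k$-admissible} if $\sum_{n\le m}x_n^2\le\log(1+m/k)$ for all $m\ge1$. Define the \emph{reach}
\[ M(k)=M_r(k):=\sup\Big\{\sum_{n\ge1}a_nr^nx_n:\ (x_n)\text{ is $k$-admissible}\Big\}. \]
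It describes the largest value of $|F|$ on an arc of $r\T$ of angle $2\pi/k$. Variational problems of this form give the ground state of the generalised random energy model \cite{bk}. The function $M$ is positive, continuous and non-increasing (Lemma \ref{l:reach}), so there is a unique $D=D(r)>0$ with
\[ D=M_r(D)^2 . \]

\begin{theorem}[Log-asymptotics for the hole probability]\label{t:main}
Assume \eqref{e:decay} and \eqref{e:wm}, and suppose that $D(r)\to\infty$. Then
\[ \theta(r)\sim D(r). \]
\end{theorem}

The hypothesis $D(r)\to\infty$ holds whenever $F$ is almost surely unbounded (Lemma \ref{l:D}). In the remaining case $F$ is almost surely bounded, by the zero-one law, and $\theta(r)$ stays bounded \cite[Section 1.2.4]{bnps}. Thus the hypothesis is equivalent to unboundedness.

The second result says that, given a hole, $F$ is close to a constant of modulus $\sqrt D$. This is much larger than its typical size $\sigma$.

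\begin{theorem}[Entropic repulsion]\label{t:er}
In the setting of Theorem \ref{t:main}, suppose also that $a_n<1$ for $n\ge1$. Then, conditionally on $n_F(r)=0$,
\[ \frac{|F(0)|^2}{D(r)}\to1\quad\text{and}\quad\frac1{D(r)}\int_0^{2\pi}|F(re^{i\vartheta})-F(0)|^2\,d\vartheta\to0\qquad\text{in probability.} \]
\end{theorem}

\subsection{Universality for regularly varying coefficients}
For regularly varying coefficients with $0<L\le1$ the answer depends only on $\sigma$ and $\nu$, and we can compute the whole lower tail of $n_F(r)$.

\begin{theorem}[Universality of the lower tail]\label{t:univ}
Assume \eqref{e:decay}, and let $a_n^2=n^{L-1}\ell(n)$ for $n\ge1$, where $0<L\le1$ and $\ell$ is slowly varying. If $K=K(r)\ge0$ are integers with $\limsup K/\nu<1$, then
\[ -\log\P[n_F(r)\le K]\sim\sigma^2\log\frac{\nu}{\max\{K,\sigma^2\}} . \]
In particular $\theta(r)\sim\sigma^2\log(T/\sigma^2)$.
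\end{theorem}

In the hyperbolic case, typical fluctuations of $n_F(r)$ are described in \cite{bn} and overcrowding is studied in \cite{wak}. At $L=0$ many scales contribute to the reach, and the formula for $\theta$ can change.

\begin{theorem}[The transition at $L=0$]\label{t:zero}
Assume \eqref{e:decay}, and let $a_n=n^{-1/2}\ell(n)$ for $n\ge1$.
\begin{enumerate}[{\rm (i)}]
\item If $\ell$ is slowly varying and eventually non-decreasing, then $\theta(r)\sim\sigma^2\log T$.
\item If $\ell$ is eventually non-increasing and $\sum\ell(n)/n=\infty$, then $\theta(r)\sim\big(\sum_{n\ge1}\ell(n)r^n/n\big)^2$.
\end{enumerate}
\end{theorem}

\subsection{Applications}

\begin{example}[Hyperbolic Gaussian analytic functions]
For \eqref{e:hyp} with $0<L<1$ the coefficients decrease strictly, $a_n^2\sim n^{L-1}/\Gamma(L)$, and $\sigma^2=(1-r^2)^{-L}$. Hence
\[ \theta(r)\sim\frac{1-L}{2^L}\,\frac1{(1-r)^L}\log\frac1{1-r}, \]
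and Theorem \ref{t:er} applies. Moreover $-\log\P[n_F(r)\le p\nu]\sim(1-r^2)^{-L}\log(1/p)$ for each $p\in(0,1)$.
\end{example}

\begin{example}[Transitional regimes]
Assume \eqref{e:decay}. If $a_n^2=(\log n)^{-\beta}$ for large $n$, with $\beta>0$, then $\theta(r)\sim\frac\beta2\,T(\log T)^{-\beta}\log\log T$. If $a_n=n^{-1/2}(\log n)^\beta$ for large $n$, then
\[ \theta(r)\sim\begin{cases}(2\beta+1)^{-1}(\log T)^{2\beta+2}&\beta\ge0,\\ (\beta+1)^{-2}(\log T)^{2\beta+2}&-1<\beta\le0,\\ (\log\log T)^2&\beta=-1.\end{cases} \]
\end{example}

The method also applies to all values of $F$ at once. If $\sum a_n^2=\infty$, then $F(\D)=\C$ almost surely \cite[Chapter 13]{kah}. A question going back to Kahane asks whether unboundedness is enough (see \cite{nns,np}). Nishry and Paquette \cite{np} proved this for a class of regular coefficients, using branching processes. We obtain it under weak monotonicity, together with the asymptotic shape of the image.

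\begin{theorem}[Shape of the image]\label{t:range}
In the setting of Theorem \ref{t:main}, for every $\eps\in(0,1)$,
\[ \P\Big[B\big((1-\eps)M_r(1)\big)\subset F(r\D)\subset B\big((1+\eps)M_r(1)\big)\Big]\to1 . \]
\end{theorem}

A square-summable sequence can be made to satisfy \eqref{e:decay} by multiplying $F-F(0)$ by a constant, and this does not affect surjectivity. Since $M_r(1)\ge\sqrt D\to\infty$, we deduce:

\begin{corollary}
If \eqref{e:wm} holds and $F$ is almost surely unbounded, then $F(\D)=\C$ almost surely.
\end{corollary}

\subsection{General bounds on the hole probability}
All these results come from non-asymptotic estimates. For $R,K\ge0$ let
\[ \Omega=\{\text{some $w\in B(R)$ is taken by $F$ at most $K$ times in }r\D\},\qquad\Theta=-\log\P[\Omega]. \]
The hole event is the case $R=K=0$.

\begin{theorem}[General bounds]\label{t:bounds}
Let $\eps,r\in(0,1)$, $k\ge1$ and $R,K\ge0$.
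\begin{enumerate}[{\rm (a)}]
\item We have $\theta(r)\le\big((1+\eps)M(k)+C\sigma\big)^2+k$, where $C=C(\eps)$.
\item If \eqref{e:wm} holds, then there is $\rho\in(0,1)$ such that, with $C=C(\eps,C_0)$,
\[ \P\Big[|F(\rho r)|\le(1-\eps)M(k)-R\ \Big|\ \Omega\Big]\le C\Big(\frac{\Theta+K+\log(2+R)}{k}+\frac{\sigma^2}{M(k)^2}\Big). \]
\item If $a_n\le1$ for all $n$, then $\E\big[|F(z)|^2\,\big|\,\Omega\big]\le(\sigma+\sqrt\Theta)^2$ for $|z|\le r$.
\end{enumerate}
\end{theorem}

Part (b) gives the level to which $F$ is repelled, and part (c) gives the cost of that level. Combining them and letting $\eps\to0$ yields:

\begin{corollary}\label{c:low}
Assume \eqref{e:decay} and \eqref{e:wm}, and let $R=0$. If $k=k(r)$ and $K=K(r)$ satisfy $\Theta+K+1=o(k)$ and $\sigma=o(M(k))$, then $\Theta\ge(1-o(1))M(k)^2$.
\end{corollary}

\begin{proof}[Reduction of Theorem \ref{t:main} to Theorem \ref{t:bounds}]
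By Lemma \ref{l:D} we have $\sigma^2=o(D)$. Lemma \ref{l:reach}(2) then gives, for fixed $\eps$,
\begin{equation}\label{e:stable}
M(\eps D)\sim M(D^2/\sigma^2)\sim\sqrt D .
\end{equation}
Part (a) with $k=\eps D$ shows that $\limsup\theta/D\le(1+\eps)^2+\eps$, so $\theta\le(1+o(1))D$. Now Corollary \ref{c:low} applies with $K=0$ and $k=D^2/\sigma^2$, and gives $\theta\ge(1-o(1))D$.
\end{proof}

\subsection{Heuristics and outline of the proof}\label{ss:heu}
Consider \eqref{e:hyp} with $L<1$. Most zeros in $r\D$ lie in about $T$ cells of diameter $1/T$ along the boundary. If the low-frequency part of $F$ has modulus $\sigma\sqrt t$, then the high frequencies put a zero in a given cell with probability about $e^{-t}$. The cheapest way to reach that modulus is to raise $\zeta_0$. The total cost of a hole is therefore about
\[ t\sigma^2+Te^{-t}, \]
which is smallest at $t=\log(T/\sigma^2)$. This is the same balance as in \cite{ffm}. In \cite{bnps} zeros are detected through Jensen's formula and an exponential Chebyshev bound, which gives $Te^{-2t}$ for the second term and so loses a factor of two.

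We detect zeros locally. By the transport inequality, under the conditioned law each spectral block of $F$ is a fresh Gaussian copy plus an error of Cameron--Martin energy at most $\Theta$. By rotation invariance this error is spread evenly around the circle. If the block is spread over $N$ frequencies, the error is thus noticeable at a given point with probability $O(\Theta/N)$.

Suppose that the low-frequency part is below $(1-\eps)M(k)$ at some point. We reveal the blocks in order of frequency and ask each to move the value towards $0$. Admissibility ensures that this succeeds up to frequency $N$ with probability at least of order $(k/N)^{1-\eps/2}$. For $k\gg\Theta$ this is much larger than the error $\Theta/N$. Once the value is close to $0$, Schottky's theorem shows that with probability bounded below there is a zero which survives small perturbations. This contradicts the conditioning.

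\subsection{Further remarks and open problems}
The bound $a_n\le1$ enters Theorem \ref{t:main} only through Theorem \ref{t:bounds}(c). Without it the proof determines $\theta(r)$ up to the factor $\max_na_n^2$. We do not treat coefficients that fail to tend to zero, nor lacunary series. In particular, both the hole problem and Kahane's question remain open for arbitrary coefficients.

\begin{question}
Does $\theta(r)\sim-\log\P\big[|F(0)|>\max_{r\T}|F-F(0)|\big]$ hold for every unbounded series satisfying \eqref{e:decay}?
\end{question}

\begin{question}
For \eqref{e:hyp} with $L<1$, is $\theta(r)=\sigma^2\big(\log(\nu/\sigma^2)+1+o(1)\big)$?
\end{question}

\subsection{Outline of the paper}
Section \ref{s:prelim} contains the tools. Theorem \ref{t:bounds} is proved in Section \ref{s:bounds}, Theorems \ref{t:er} and \ref{t:range} in Section \ref{s:er}, and Theorems \ref{t:univ} and \ref{t:zero} in Section \ref{s:rv}.

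\section{Preliminary results}\label{s:prelim}

From now on $f(z)=F(rz)$, $G=f-f(0)$ and $b_n=a_nr^n$. Note that $\sigma\ge1$. Auxiliary Gaussian Taylor series $\sum\sqrt{v_n}\,\xi_nz^n$ may have some $v_n=0$. We call the $v_n$ the \emph{coefficient variances} and $\sum v_n$ the \emph{total variance}. The norm $\|\cdot\|_2$ refers to normalised Lebesgue measure on $\T$.

\subsection{Standard facts}
We use three classical results.

\smallskip
\noindent\emph{Talagrand's inequality} \cite{tal}. Let $\gamma$ be the law of a finite or infinite sequence of independent standard complex Gaussians, and let $\mu$ be a probability measure on the same space. There is a coupling $(\xi,\xi')$ of $\mu$ and $\gamma$ with $\E\sum|\xi_n-\xi_n'|^2\le H(\mu\,|\,\gamma)$, where $H$ is relative entropy. The usual factor $2$ is absent because real and imaginary parts have variance $1/2$. The coupling is built one coordinate at a time by monotone rearrangement, so it depends measurably on $\mu$.

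\smallskip
\noindent\emph{The Gaussian correlation inequality} \cite{roy}. If $\gamma$ is a centred Gaussian measure and $A,A'$ are closed, convex and symmetric, then $\gamma(A\cap A')\ge\gamma(A)\gamma(A')$.

\smallskip
\noindent\emph{Schottky's theorem.} If an analytic function on a disk omits $0$ and $1$ and has modulus at most $a$ at the centre, then on the concentric closed disk of half the radius it is bounded by a constant depending only on $a$.

\subsection{The reach and the maximum modulus}

\begin{lemma}[Properties of the reach]\label{l:reach}
Let $k>0$.
\begin{enumerate}[{\rm (1)}]
\item Let $\kappa>0$, $t\ge0$ and $x_n\ge0$. If $\sum_{n\le m}x_n^2\le\kappa^2\log(1+m/k)+t^2$ for all $m$, then $\sum b_nx_n\le\kappa M(k)+t\sigma$.
\item For $k'\ge k$ we have $M(k')\le M(k)\le M(k')+\sigma\sqrt{\log(k'/k)}$.
\item For $m>0$ we have $M(k)^2\ge\log(1+m/k)\sum_{n\ge m}b_n^2$.
\item We have $M(k)\le\sigma\big(C+\sqrt{\log_+(\nu/k)}\big)$ for an absolute constant $C$.
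\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $x_n^2=y_n^2+z_n^2$ with $y_n,z_n\ge0$ and $\sum_{n\le m}y_n^2=\min\{t^2,\sum_{n\le m}x_n^2\}$. Then $x_n\le y_n+z_n$, the sequence $(z_n/\kappa)$ is $k$-admissible, and $\sum b_ny_n\le t\sigma$.

The first inequality in (2) is clear. The second follows from (1), since $\log(1+m/k)\le\log(1+m/k')+\log(k'/k)$. For (3), take $x_n$ proportional to $b_n\mathbf 1_{n\ge m}$ with $\sum x_n^2=\log(1+m/k)$.

For (4), Markov's inequality gives $\sum_{n>2^j\nu}b_n^2\le2^{-j}\sigma^2$. Apply Cauchy--Schwarz on the ranges $n\le\nu$ and $2^j\nu<n\le2^{j+1}\nu$ to get
\[ M(\nu)\le\sigma\sqrt{\log2}+\sigma\sum_{j\ge0}2^{-j/2}\sqrt{\log(1+2^{j+1})}=C\sigma . \]
Now use (2).
\end{proof}

\begin{lemma}[Maximum on an arc]\label{l:arc}
For $\eps\in(0,1)$ there is $C=C(\eps)$ such that, for every integer $k\ge1$, every closed arc $I\subset\T$ of length $2\pi/k$, and every $t\ge0$,
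\[ \P\Big[\max_I|G|>(1+\eps)M(k)+(C+t)\sigma\Big]\le e^{-t^2/2}. \]
\end{lemma}

\begin{proof}
Let $q\ge2$ be an integer to be chosen. Put $N_{-1}=0$ and $N_j=kq^j$ for $j\ge0$. Let $G_j$ be the part of $G$ with frequencies in $(N_{j-1},N_j]$, and let $s_j^2$ be its total variance. At each point of $\T$ the vector $V_j=(G_i/s_i)_{0\le i\le j}$ is standard Gaussian in $\C^{j+1}$. The coordinates of its angular derivative $V_j'$ have variance at most $N_j^2$. With $\lambda=1/(1+\eps)$ and $z_0\in I$,
\[ \max_Ie^{\lambda|V_j|^2}\le e^{\lambda|V_j(z_0)|^2}+2\int_I|V_j||V_j'|e^{\lambda|V_j|^2}. \]
Fix $p>1$ with $p\lambda<1$. At each point, the $L^p(\P)$ norm of $e^{\lambda|V_j|^2}$ is $(1-p\lambda)^{-(j+1)/p}$, and the $L^{p/(p-1)}(\P)$ norm of $|V_j||V_j'|$ is at most $C(j+1)N_j$. By H\"older's inequality,
\[ \E\max_Ie^{\lambda|V_j|^2}\le C_1^{j+1}q^j, \]
where $C_1$ depends only on $\eps$. Choose $q$ with $q^\eps\ge2C_1$. By Markov's inequality and a union bound, outside an event of probability $e^{-t^2/2}$,
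\[ \max_I|V_j|^2\le(1+\eps)^2(j+1)\log q+t^2\quad\text{for all }j\ge0. \]
Assume this, fix $z\in I$, and set $x_n=b_n|G_j(z)|/s_j^2$ for $N_{j-1}<n\le N_j$. For $m\in(N_{j-1},N_j]$ we have $(j-1)\log q\le\log(1+m/k)$, and so
\[ \sum_{n\le m}x_n^2\le|V_j(z)|^2\le(1+\eps)^2\log(1+m/k)+8\log q+t^2 . \]
Since $|G(z)|\le\sum_j|G_j(z)|=\sum_nb_nx_n$, Lemma \ref{l:reach}(1) completes the proof.
\end{proof}

\begin{lemma}\label{l:D}
If $F$ is almost surely unbounded, then $D\to\infty$. If $D\to\infty$ and $a_n\to0$, then $\sigma^2=o(D)$.
\end{lemma}

\begin{proof}
The function $D(r)$ is non-decreasing. Suppose it is bounded by an integer $k$. Then $M_r(k)\le\sqrt k$, and $\sigma$ is bounded by Lemma \ref{l:reach}(3) with $m=1$. Lemma \ref{l:arc} and a union bound over $k$ arcs show that $\max_{r\T}|F|$ is tight. Hence $F$ is almost surely bounded.

For the second claim fix $A>0$. By Lemma \ref{l:reach}(3),
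\[ \sigma^2\le\sum_{n<AD}a_n^2+\frac{M(D)^2}{\log(1+A)}=o(D)+\frac D{\log(1+A)} . \]
Now let $A\to\infty$.
\end{proof}

\subsection{Spectral decomposition}
Weak monotonicity is used only in the next lemma. It splits $f$ into polynomials, each of which has its variance spread over many frequencies. A single flat component is extracted in a similar way in \cite{bnps}.

\begin{lemma}[Decomposition into blocks]\label{l:dec}
Assume \eqref{e:wm}. Let $N_0\ge1$ and $q\ge2$ be integers, and put $N_j=N_0q^j$. Then $f$ has the law of a sum $\sum_{j\ge0}h_j$ of independent Gaussian Taylor series, where $h_j$ has degree at most $N_j$, coefficient variances $v_{j,n}$, and total variance $s_j^2>0$. For $j\ge1$,
\[ v_{j,n}\le\frac{Cs_j^2}{N_{j-1}}\quad\text{for all }n,\qquad v_{j,n}\ge\frac{cs_j^2}{N_{j-1}}\quad\text{for }\tfrac12N_{j-1}<n\le N_{j-1}, \]
where $c,C$ depend only on $C_0$ and $q$. For fixed $r$, the numbers $s_j$ decay doubly exponentially in $j$.
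\end{lemma}

\begin{proof}
Let $\alpha=2\log_2C_0$. Iterating \eqref{e:wm} gives $a_m^2\le C_0^2(m/n)^\alpha a_n^2$ for $m\ge n\ge1$. Set
\[ c_n=r^{2n}\sup_{m\ge n}a_m^2m^{-\alpha},\qquad\omega_n=b_n^2/c_n . \]
Then $c_n$ decreases strictly to zero, and $C_0^{-2}n^\alpha\le\omega_n\le n^\alpha$. Let $I_0=[1,N_0]$ and $I_j=(N_{j-1},N_j]$ for $j\ge1$. Assign the constant term to $h_0$, and for $n\ge1$ put
\[ v_{j,n}=\omega_n\sum_{N\in I_j,\ N\ge n}(c_N-c_{N+1}). \]
Then $\sum_jv_{j,n}=b_n^2$, which gives the decomposition.

For $j\ge1$ let $\delta_j=\sum_{N\in I_j}(c_N-c_{N+1})N^\alpha$. Then $v_{j,n}\le\delta_j$ for all $n$, and $v_{j,n}\ge C_0^{-2}(2q)^{-\alpha}\delta_j$ for $N_{j-1}/2<n\le N_{j-1}$. Also
\[ s_j^2=\sum_{N\in I_j}(c_N-c_{N+1})\sum_{n=1}^N\omega_n \]
lies between $c\,\delta_jN_{j-1}$ and $\delta_jN_j$. This proves the two bounds. Finally $s_j^2\le N_j^{\alpha+1}c_{N_{j-1}}$, and $c_n$ decays exponentially in $n$.
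\end{proof}

\subsection{Coupling with the conditioned series}
Call a function of $f$ \emph{invariant} if it is unchanged when $f(z)$ is replaced by $f(e^{i\vartheta}z)$. The event $\Omega$ is invariant. We write $\Q=\P[\,\cdot\,|\,\Omega]$.

\begin{lemma}[Coupling]\label{l:couple}
Let $f=g+h+h^*$ be a sum of independent Gaussian Taylor series, and suppose the coefficient variances of $h$ are at most $\beta^2$. Let $V$ be an invariant function of $f$, defined on $\Omega$ and taking at most $p$ values. Then $(g,h,h^*)$, distributed according to $\Q$, can be coupled with a series $W$ so that:
\begin{enumerate}[{\rm (1)}]
\item $W$ has the unconditioned law of $h$ and is independent of $(g,V)$;
\item $\E|h(z)-W(z)|^2\le\beta^2(\Theta+\log p)$ for all $|z|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $p=1$. We have $H(\Q\,|\,\P)=\Theta$. Consider the $\Q$-law of $h$ given $g$, and its entropy relative to the $\P$-law of $h$. By the chain rule, this entropy has $\Q$-mean at most $\Theta$. Apply Talagrand's inequality, conditionally on $g$, to the normalised coefficients of $h$. Then sample $h^*$ from its $\Q$-law given $(g,h)$. This gives (1), together with $\E\|h-W\|_2^2\le\beta^2\Theta$.

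Now rotate all four series by the same independent uniform angle. As $\Q$ and the law of $W$ are rotation invariant, the triple still has law $\Q$ and (1) still holds. For the rotated coupling, $\E|h(z)-W(z)|^2$ depends only on $|z|$, so it is at most $\E\|h-W\|_2^2$. This proves (2).

The argument used only that $\Omega$ is invariant. For general $p$, apply it to each event $\Omega\cap\{V=v\}$, whose cost is $\Theta-\log\Q[V=v]$, and mix the couplings with weights $\Q[V=v]$. The mean cost is at most $\Theta+\log p$.
\end{proof}

\subsection{Creating a stable zero}
For a bounded analytic function $\varphi$ on an open disk $\Delta$, let $\st(\varphi)$ be the distance in the supremum norm from $\varphi$ to the set of zero-free analytic functions on $\Delta$. The functional $\st$ is $1$-Lipschitz and positively homogeneous. If $\st(\varphi)>0$, then $\varphi$ has a zero.

\begin{lemma}[Stable zeros]\label{l:zero}
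Let $\gamma>0$ and $\eta\in(0,1/8]$. Let $N$ be a positive multiple of $4$, and put $\rho=1-\eta/N$ and $\Delta=\{|z-\rho|<\eta/(2N)\}$. Let $W$ be a Gaussian Taylor series of total variance at most $10$, whose coefficient variances are at least $\gamma/N$ for $N/2<n\le N$. Then every bounded analytic $\varphi$ on $\Delta$ with $|\varphi(\rho)|\le3$ satisfies
\[ \P[\st(\varphi+W)\ge1/8]\ge c(\gamma,\eta)>0 . \]
\end{lemma}

\begin{proof}
Let $m=N/4$, $P_1(z)=m^{-1}\sum_{2m<n\le3m}z^n$ and $P_2=z^mP_1$. A product of at most $N$ numbers from $\Delta$ lies within $3\eta/2\le1/4$ of $1$. Hence $|P_1-1|\le1/4$ on $\Delta$. For the same reason, the polynomial
\[ P_3=P_2-\rho^mP_1=(z-\rho)P_1\sum_{i=0}^{m-1}z^i\rho^{m-1-i} \]
satisfies $|P_3|\ge\eta/32$ on the circle $\Gamma=\{|z-\rho|=\eta/(4N)\}$.

Let $\xi_1,\xi_2$ be independent standard complex Gaussians. The coefficients of $\frac12\sqrt\gamma(\xi_1P_1+\xi_2P_2)$ are supported on $(N/2,N]$, and their covariance matrix has norm $\gamma/N$. We may therefore write
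\[ W=\tfrac12\sqrt\gamma\,(\xi_1P_1+\xi_2P_2)+W', \]
where $W'$ is a Gaussian analytic function independent of $(\xi_1,\xi_2)$. With probability at least $1/2$ we have $|W'(\rho)|\le5$. Fix such a $W'$ and set $\psi=\varphi+W'$, so that $|\psi(\rho)|\le8$.

We claim that, for a suitable $A=A(\eta)$, one of the functions $\psi$, $\psi+P_1$ and $\psi+AP_3$ has $\st\ge1/4$. Suppose the first two do not. Then there are analytic $e_0,e_1$ of norm less than $1/4$ such that $\psi+e_0$ and $\psi+P_1+e_1$ have no zeros in $\Delta$. The function $P_1+e_1-e_0$ lies within $3/4$ of $1$, so
\[ \chi=-\frac{\psi+e_0}{P_1+e_1-e_0} \]
is analytic, omits $0$ and $1$, and has $|\chi(\rho)|\le33$. By Schottky's theorem $|\psi|\le C_2$ on $\Gamma$, for an absolute constant $C_2$. Take $A=32(C_2+1)/\eta$. Since $P_3(\rho)=0$, Rouch\'e's theorem shows that $\psi+AP_3+e$ has a zero whenever $e$ is analytic with $|e|\le1/4$. This proves the claim.

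As $|P_1|,|P_2|\le1$, it now suffices that $\frac12\sqrt\gamma(\xi_1,\xi_2)$ lies within $1/16$, in each coordinate, of the appropriate one of the points $(0,0)$, $(1,0)$ and $(-A\rho^m,A)$. This has probability at least $c(\gamma,\eta)$.
\end{proof}

\section{Bounds on the hole probability}\label{s:bounds}

\subsection{Proof of Theorem \ref{t:bounds} -- Part I: Raising the low frequencies}
For (a) we follow the strategy used in \cite{bnps} and \cite{ffm}. Let $\Lambda=(1+\eps)M(k)+(C+2)\sigma$, with $C$ as in Lemma \ref{l:arc}. Divide $\T$ into $\lceil k\rceil\le2k$ equal arcs. On each arc $|G|\le\Lambda$ with probability at least $1-e^{-2}\ge e^{-1/2}$. By the Gaussian correlation inequality, $\P[\max_\T|G|\le\Lambda]\ge e^{-k}$. The independent event $\{|\zeta_0|>\Lambda\}$ has probability $e^{-\Lambda^2}$. When both events occur $f$ has no zeros in $\D$, so $\theta\le\Lambda^2+k$.

For (c), apply Lemma \ref{l:couple} with $h=f$ and $\beta=p=1$, and use the triangle inequality in $L^2$. \qed

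\subsection{Proof of Theorem \ref{t:bounds} -- Part II: The repulsion estimate}
It suffices to prove (b) for $\eps\in(0,1/2)$ with $1-2\eps$ in place of $1-\eps$. Constants in this proof depend only on $\eps$ and $C_0$. Write $M=M(k)$ and $\Theta'=\Theta+K+\log(2+R)$. We may assume that $\eps M\ge8\sigma$, as otherwise the bound is trivial.

On $\Omega$, the points of $B(R)$ taken at most $K$ times by $f$ in $\D$ form a non-empty set, which is compact by Rouch\'e's theorem. Let $w$ be its lexicographically least point. This is an invariant function of $f$.

\medskip
\textbf{Fixing the parameters.} Choose an integer $q=q(\eps)$ so large that
\begin{equation}\label{e:q}
\big((1-\tfrac\eps2)\sqrt{\log q+3}+5\big)^2+\log4\le(1-\tfrac\eps2)\log q .
\end{equation}
Write $f=\sum_jh_j$ as in Lemma \ref{l:dec}, with $N_j=4\lceil k\rceil q^j$. Take a $k$-admissible sequence with $\sum b_nx_n\ge M-\sigma$, and define $y_j\ge0$ by $y_j^2=\sum_{n\ge1}x_n^2v_{j,n}/b_n^2$. Since $h_i$ has degree at most $N_i$,
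\begin{equation}\label{e:y}
\sum_{i\le j}y_i^2\le\sum_{n\le N_j}x_n^2\le\log(1+8q^j)\le j\log q+3 .
\end{equation}
By Cauchy--Schwarz,
\[ \sum_nb_nx_n=\sum_j\sum_n\frac{x_nv_{j,n}}{b_n}\le\sum_{j\ge0}s_jy_j . \]
As $s_0y_0\le2\sigma$, we get $\sum_{j\ge1}s_jy_j\ge M-3\sigma$. Define
\[ d_j=s_j\big((1-\eps)y_j+1\big),\qquad\tau_j=q^{-j^2},\qquad m_j=\sum_{i>j}(d_i-\tau_i). \]
Block $j$ will be asked to move the value of the series a distance $d_j$, and $\tau_j$ is the precision to which $w$ is known at that step. We have
\begin{equation}\label{e:m0}
m_0\ge(1-\eps)M-4\sigma\ge(1-\tfrac32\eps)M>1=\tau_0 .
\end{equation}

Let $J\ge1$ be the first index with $m_J\le s_J+\tau_J$. It exists because $s_j$ decays doubly exponentially, so that $m_j<0$ for large $j$. By minimality and \eqref{e:m0},
\[ \tau_{J-1}<m_{J-1}=m_J+d_J-\tau_J\le s_J(y_J+2). \]
By \eqref{e:y} we have $y_J+2\le q^J\le\tau_{J-1}/\tau_J$. Therefore
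\begin{equation}\label{e:J}
s_J\ge\tau_J\qquad\text{and}\qquad\sum_{i>J}s_i\le m_J+\sum_{i>J}\tau_i\le3s_J .
\end{equation}

Set $\rho=1-\eps/(4N_J)$. Split $h_J=h_J'+h_J''$ into independent series carrying the fractions $1-\eps/4$ and $\eps/4$ of each coefficient variance. Let $g_j=h_0+\dots+h_j$ for $j<J$, and $g_J=g_{J-1}+h_J'$. Put $\bar m_j=m_j$ for $j<J$, and $\bar m_J=s_J+\tau_J$. Then, for $1\le j\le J$,
\begin{equation}\label{e:mbar}
\bar m_j\ge s_j+\tau_j\qquad\text{and}\qquad\bar m_{j-1}\le\bar m_j+d_j-\tau_j .
\end{equation}
We study the events
\[ A_j=\{|g_j(\rho)-w|\le\bar m_j\},\qquad0\le j\le J. \]
Let $w_j$ be $w$ rounded to a square grid of mesh $\tau_j/32$, so that $|w-w_j|\le\tau_j/32$. The number $p$ of possible values of $w_j$ satisfies $\Theta+\log p\le Cj^2\Theta'$ for $j\ge1$.

\medskip
\textbf{Comparing $\Q[A_{j-1}]$ with $\Q[A_j]$.} We claim that, for $1\le j\le J$,
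\begin{equation}\label{e:step}
\pi_j\,\Q[A_{j-1}]\le\Q[A_j]+\frac{Cj^2\Theta'}{N_{j-1}},\qquad\text{where }\ \pi_j=\tfrac14\exp\Big(-\big((1-\tfrac\eps2)y_j+5\big)^2\Big).
\end{equation}
Apply Lemma \ref{l:couple} with $g=g_{j-1}$, $h=g_j-g_{j-1}$ and $V=w_j$, and write $u=h-W$. By Lemma \ref{l:dec} and Chebyshev's inequality, the probability that $|u(\rho)|>s_j/2$ is at most $Cj^2\Theta'/N_{j-1}$.

The complex Gaussian $W(\rho)$ is independent of $X=g_{j-1}(\rho)-w_j$. Since $\rho^{N_J}\ge1-\eps/4$, its standard deviation lies between $(1-\eps/2)s_j$ and $s_j$. Put $l=\bar m_j-\tau_j/2$. By \eqref{e:mbar} we have $l\ge s_j$, and $A_{j-1}$ implies $|X|\le l+d_j$. For such $X$, the disk
\[ \{z:|X+z|\le l-s_j/2\} \]
contains a disk of radius $s_j/2$ whose centre has modulus at most $d_j+s_j$. All points of the smaller disk have modulus at most $s_j((1-\eps)y_j+5/2)$. Bounding the Gaussian density from below, and using $(1-\eps)/(1-\eps/2)\le1-\eps/2$, we see that $W(\rho)$ falls in it with conditional probability at least $\pi_j$. If this happens and $|u(\rho)|\le s_j/2$, then $|g_j(\rho)-w_j|\le l$, so $A_j$ occurs. This proves \eqref{e:step}.

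\medskip
\textbf{Bounding $\Q[A_J]$.} Write $N=N_{J-1}$ and $s=s_J$, and let
\[ h=f-g_J=h_J''+\sum_{i>J}h_i . \]
By \eqref{e:J} and Lemma \ref{l:dec}, $h$ has total variance at most $10s^2$. Its coefficient variances are at most $Cs^2/N$, and they are at least $cs^2/N$ on $(N/2,N]$. Apply Lemma \ref{l:couple} with this $h$, with $g=g_J$ and with $V=w_J$. Again write $u=h-W$.

Let $\eta=\eps/(4q)$, so that $\rho=1-\eta/N$, and let $\Delta$ be as in Lemma \ref{l:zero}. On $A_J$ we have $|g_J(\rho)-w_J|\le3s$. Since $W$ is independent of $(g_J,w_J)$, that lemma, applied after dividing by $s$, shows that
\[ \st(g_J-w_J+W)\ge s/8 \]
with probability at least $c\,\Q[A_J]$. The function $f-w$ differs from $g_J-w_J+W$ by $u+w_J-w$, and $|w_J-w|\le s/32$. So if also $\sup_\Delta|u|\le s/16$, then $f-w$ has a zero in $\Delta$.

The disk concentric with $\Delta$ and of twice the radius lies in $\D$. By the mean value inequality,
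\[ \E\sup_\Delta|u|^2\le4\sup_{|z|\le1}\E|u(z)|^2\le Cs^2J^2\Theta'/N . \]
On the other hand, the rotations of $\Delta$ by the $N$th roots of unity are disjoint, and $f-w$ has at most $K$ zeros in $\D$. By rotation invariance, the $\Q$-probability that it has one in $\Delta$ is at most $K/N$. Together these give $c\,\Q[A_J]\le K/N+CJ^2\Theta'/N$, and so
\begin{equation}\label{e:last}
\Q[A_J]\le CJ^2\Theta'/N_{J-1}.
\end{equation}

\medskip
\textbf{Concluding the proof.} By \eqref{e:y}, the triangle inequality in $\ell^2$, and \eqref{e:q}, we have $\pi_1\cdots\pi_j\ge q^{-(1-\eps/2)j}$. Iterating \eqref{e:step} and using \eqref{e:last},
\[ \Q[A_0]\le C\Theta'\sum_{j\ge1}\frac{j^2q^{(1-\eps/2)j}}{N_{j-1}}\le\frac{C\Theta'}k . \]
It remains to pass from $h_0$ to $f$. The coefficient variances of $f-h_0$ are at most $C\sigma^2/k$. By Lemma \ref{l:couple},
\[ \E_\Q|f(\rho)-h_0(\rho)|^2\le C\sigma^2(1+\Theta/k). \]
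If $|f(\rho)|\le(1-2\eps)M-R$, then by \eqref{e:m0} either $A_0$ occurs or $|f(\rho)-h_0(\rho)|\ge\eps M/2$. Since $\sigma\le M$, the second event has $\Q$-probability at most $C(\sigma^2/M^2+\Theta/k)$. This proves (b). \qed

\section{Entropic repulsion and the shape of the image}\label{s:er}

\subsection{Proof of Theorem \ref{t:er}}
Take $R=K=0$ and $k=D^2/\sigma^2$, and fix $\eps\in(0,1/2)$. By Theorem \ref{t:main}, \eqref{e:stable} and Theorem \ref{t:bounds}(b),
\[ \Q\big[|f(\rho)|\le(1-2\eps)\sqrt D\big]\to0 . \]
By rotation invariance, the measure of $\{z\in\T:|f(\rho z)|\le(1-2\eps)\sqrt D\}$ tends to zero in $\Q$-probability. Quadratic means increase with the radius, and $\eps$ is arbitrary. Hence, in $\Q$-probability,
\begin{equation}\label{e:er1}
|\zeta_0|^2+\|G\|_2^2\ge(1-o(1))D .
\end{equation}

Let $a_*=\max_{n\ge1}a_n<1$ and $Y=(|\zeta_0|^2+a_*^{-2}\|G\|_2^2)^{1/2}$. This is a $1$-Lipschitz function of $(\zeta_n)$ for the $\ell^2$ distance, and $\E Y\le\sigma/a_*=o(\sqrt D)$. Gaussian concentration gives $\P[Y\ge\E Y+t]\le e^{-t^2}$. As $\P[\Omega]=e^{-(1+o(1))D}$, it follows that, in $\Q$-probability,
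\begin{equation}\label{e:er2}
|\zeta_0|^2+a_*^{-2}\|G\|_2^2\le(1+o(1))D .
\end{equation}
Subtracting \eqref{e:er1} from \eqref{e:er2} shows that $\|G\|_2^2/D\to0$, and then $|\zeta_0|^2/D\to1$. \qed

\subsection{Proof of Theorem \ref{t:range}}
Write $M=M(1)$. Eventually $M\ge\sqrt D$, so $M\to\infty$ and $\sigma=o(M)$. The outer inclusion follows from Lemma \ref{l:arc} with $k=1$ and the maximum principle.

For the inner inclusion let $k=\log^2M$. We first check that $M(k)\sim M$. By Lemma \ref{l:reach}(2) it suffices to show that $\sigma^2\log k=o(M^2)$. This is clear when $\sigma^2\le M$. When $\sigma^2>M$, use Lemma \ref{l:reach}(3) for $M(1)$ with $m=\lfloor\sigma^2/2\rfloor$. Since $b_n\le1$, it gives $M^2\ge\frac12\sigma^2\log(M/2)$, which is again enough.

Now let $\eps<1/3$, $K=0$ and $R=(1-3\eps)M$. We must show that $\P[\Omega]\to0$. If not, then $\Theta$ is bounded along a sequence $r\uparrow1$. Along this sequence Theorem \ref{t:bounds}(b) gives $\Q[|f(\rho)|\le\eps M]\to0$. By Chebyshev's inequality, also
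\[ \Q[|f(\rho)|>\eps M]\le e^\Theta\sigma^2/(\eps M)^2\to0 . \]
This is a contradiction. \qed

\section{Universal scaling for regularly varying coefficients}\label{s:rv}

We use Karamata's theorem for power series \cite[Corollary 1.7.3]{bgt}: if $u_n\ge0$ and $U(x)=\sum_{n\le x}u_n$ is regularly varying of index $\alpha\ge0$, then $\sum u_nt^n\sim\Gamma(\alpha+1)U(1/(1-t))$ as $t\uparrow1$.

We also need an identity for a standard complex Gaussian $\zeta$. Averaging over the argument of $\zeta$ gives $\E\log|z+\sqrt v\zeta|=\E\log\max\{|z|,\sqrt v|\zeta|\}$. Hence
\begin{equation}\label{e:log}
\frac d{dv}\,\E\log|z+\sqrt v\,\zeta|=\frac1{2v}e^{-|z|^2/v}.
\end{equation}

\subsection{Proof of Theorem \ref{t:univ}}
Karamata's theorem gives
\[ \sigma^2\sim\Gamma(L)(1-r^2)^{-L}\ell(T),\qquad\nu\sim L/(1-r^2), \]
and, for $x>0$,
\begin{equation}\label{e:gamma}
\sigma^{-2}\sum_nb_n^2e^{-xn/\nu}\to(1+x/L)^{-L}.
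\end{equation}
Thus the probability measure with mass $b_n^2/\sigma^2$ at $n/\nu$ converges weakly to a gamma law, and \eqref{e:gamma} extends to $\operatorname{Re}x>0$. The limit has no atom at zero. So Lemma \ref{l:reach}(3), with $m$ a small multiple of $\nu$, and Lemma \ref{l:reach}(4) show that
\begin{equation}\label{e:Mrv}
M(k)^2\sim\sigma^2\log(\nu/k)\qquad\text{whenever }k=o(\nu).
\end{equation}
Note also that $\log\nu=o(\sigma^2)$, and that $\sigma^2=o(\nu)$ because $a_n\to0$.

Take $R=0$, so that $\Omega=\{n_F(r)\le K\}$. Put $K'=\max\{K,\sigma^2\}$ and $\Lambda=\log(\nu/K')$. Then $\liminf\Lambda>0$, and we must show that $\Theta\sim\sigma^2\Lambda$.

\medskip
\textbf{Upper bound on $\Theta$.} If $K\le\sigma^2$, then $\Lambda=\log(\nu/\sigma^2)\to\infty$. In this case Theorem \ref{t:bounds}(a) with $k=\sigma^2$ and \eqref{e:Mrv} give $\Theta\le\theta\le(1+o(1))\sigma^2\Lambda$.

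Let $K>\sigma^2$. Differentiating Jensen's formula and using \eqref{e:log},
\[ \E[n_F(r)\,|\,\zeta_0]=\frac{\nu\sigma^2}{\sigma^2-1}\exp\Big(-\frac{|\zeta_0|^2}{\sigma^2-1}\Big)\le\nu\exp\Big(\frac{1-|\zeta_0|^2}{\sigma^2-1}\Big). \]
When $|\zeta_0|^2\ge\sigma^2\Lambda+1$ this is at most $K$, and Markov's inequality gives $\P[\Omega\,|\,\zeta_0]\ge1/(K+1)$. Hence
\[ \Theta\le\sigma^2\Lambda+1+\log(K+1)=(1+o(1))\sigma^2\Lambda . \]

For the lower bound we may pass to a subsequence along which $K'/\nu\to p\in[0,1)$.

\medskip
\textbf{Lower bound on $\Theta$ when $p=0$.} Here $\Lambda\to\infty$. Let $k=K'\Lambda^2$. Then $\Theta+K+1=o(k)$ and $\log(\nu/k)\sim\Lambda$. Corollary \ref{c:low} and \eqref{e:Mrv} give $\Theta\ge(1-o(1))\sigma^2\Lambda$.

\medskip
\textbf{Lower bound on $\Theta$ when $p>0$.} Now $K/\nu\to p$ and $\Theta=O(\sigma^2)$, so we may assume that $\Theta/\sigma^2\to t$. We pass to a local limit near the boundary; unconditioned limits of this kind are standard, see for instance \cite{fk}.

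Let $m=\lfloor\log\nu\rfloor$, let $g$ consist of the first $m$ terms of $f$, and let $h=f-g$. By Lemma \ref{l:couple}, under $\Q$ we can write $f=g+W+u$. Here $W$ is an unconditioned copy of $h$, independent of $g$, and
\[ \sup_{|z|\le1}\E|u(z)|^2\le\Theta\sup_{n\ge m}a_n^2=o(\sigma^2). \]
Rotation invariance and the same lemma, applied to the component $g$, give
\[ \E_\Q\|g\|_2^2=\E_\Q|g(1)|^2\le(\sqrt m+\sqrt\Theta)^2=(t+o(1))\sigma^2 . \]

Substitute $z=e^{-\lambda/\nu}$ and divide by $\sigma$. We consider convergence in law, locally uniformly on $\{\operatorname{Re}\lambda>0\}$. The rescaled $u$ tends to zero, by the mean value inequality. Since $|g'|\le m^{3/2}\|g\|_2$ on $\D$, the rescaled $g$ converges along a subsequence to a random constant $Z$ with $\E|Z|^2\le t$. The rescaled $W$ has variance at most $1$, so it is tight. By \eqref{e:gamma} and $m=o(\sigma^2)$, it converges to the Gaussian analytic function $W_\infty$ with covariance $(1+(\lambda+\overline{\lambda'})/L)^{-L}$. Hence the rescaled $f$ converges to $Z+W_\infty$, with $Z$ and $W_\infty$ independent.

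The half-strip $S=\{\operatorname{Re}\lambda>0,\ 0<\operatorname{Im}\lambda<2\pi\}$ corresponds to a sector of $\D$ of angle $2\pi/\nu$. Under $\Q$, the expected number of zeros of $f$ in this sector is at most $K/\nu$. By Hurwitz's theorem and Fatou's lemma, the expected number of zeros of $Z+W_\infty$ in $S$ is at most $p$.

We can also compute this number. Given $Z$, the mean of $\log|Z+W_\infty(\lambda)|$ is a function $U$ of $x=\operatorname{Re}\lambda$, and the zeros have intensity $U''(x)/(2\pi)$. By \eqref{e:log},
\[ U'(x)=-\frac{\exp\big(-|Z|^2(1+2x/L)^L\big)}{1+2x/L}. \]
So the conditional expected number of zeros in $S$ is $U'(\infty)-U'(0)=e^{-|Z|^2}$. By Jensen's inequality, $p\ge\E e^{-|Z|^2}\ge e^{-t}$. Thus $t\ge\log(1/p)=\lim\Lambda$. \qed

\subsection{Proof of Theorem \ref{t:zero}}
In both cases \eqref{e:wm} holds, so by Theorem \ref{t:main} it suffices to find the asymptotics of $D$. Changing finitely many coefficients changes $M(k)$ by $O(1)$, uniformly in $k\ge1$, and hence changes $\sqrt D$ by $O(1)$. For this computation we may therefore assume that $\ell$ is monotone for all $n\ge1$.

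\medskip
\textbf{Case (i).} The function $S(x)=\sum_{1\le n\le x}a_n^2$ is slowly varying, with $S(x)\ge c\log x$ and $\ell(x)^2=o(S(x))$. By Karamata's theorem $\sigma^2\sim S(T)\to\infty$, and eventually $\nu\le T$. Lemma \ref{l:reach}(3) shows that $D\to\infty$, and Lemma \ref{l:reach}(4) gives
\[ D\le M(1)^2\le(1+o(1))\sigma^2\log T . \]
In particular $k=\lceil D\rceil$ satisfies $k=O(\sigma^4)=T^{o(1)}$ and $S(k)=o(\sigma^2)$.

Fix $\eta>0$, and let $N=\lfloor\eta T\rfloor$ and $H=\sum_{k<n\le N}1/n\sim\log T$. Put
\[ x_n=a_n\sqrt{H/(S(N)-S(k))}\quad\text{for }k<n\le N, \]
and $x_n=0$ otherwise. As $\ell$ is non-decreasing, $\sum_{n\le m}x_n^2\le\sum_{k<n\le m}1/n$ for all $m$. So this sequence is $k$-admissible, and
\[ D\ge M(k)^2\ge r^{2N}H\,(S(N)-S(k))\sim e^{-2\eta}\sigma^2\log T . \]
Now let $\eta\to0$.

\medskip
\textbf{Case (ii).} Let $\Lambda=\sum_{n\ge1}\ell(n)r^n/n$, which tends to infinity, and let $k=\lceil D\rceil$. The sequence $x_n=n^{-1/2}\mathbf 1_{n>k}$ is $k$-admissible, so
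\[ \sqrt D\ge M(k)\ge\Lambda-\ell(1)(1+\log k). \]
It follows that $D\to\infty$ and $\sqrt D\ge(1-o(1))\Lambda$.

Conversely, a $1$-admissible sequence satisfies $\sum_{n\le m}x_n^2\le\sum_{n\le m}1/n$ for all $m$. Since $\ell(n)r^n$ decreases, summation by parts gives
\[ \sum_nb_nx_n\le\frac12\sum_n\ell(n)r^n\Big(x_n^2+\frac1n\Big)\le\Lambda . \]
Hence eventually $\sqrt D\le M(1)\le\Lambda$. \qed

\end{document}
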